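\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times,framed,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dhard}{\delta_{\mathrm{hard}}}
\newcommand{\dfail}{\delta_{\mathrm{fail}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\tr}{\mathsf{tr}}
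\newcommand{\pop}{\mathsf{pop}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\re}{\operatorname{Re}}

\title{Average-case population recovery from insertion/deletion traces\\ at every population size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{average-case population recovery}, an arbitrary distribution is supported on $s$ uniformly random $n$-bit strings. It must be learned to total variation distance $\eps$ from samples that have passed through an insertion/deletion channel. Ban, Chen, Servedio and Sinha gave a polynomial-time algorithm for $s,1/\eps\le\exp(\Theta(n^{1/3}))$, using $\poly(s,1/\eps,\exp(\log^{1/3}n))$ traces.

We give an algorithm that runs in time $\poly(n,s,1/\eps)$ for \emph{all} $s$ and $\eps$, at any constant noise rates. When $s/\eps\le 2^{cn}$ it uses
\[
O\Big(\frac{s}{\eps^2}+\frac{s}{\eps}\cdot\exp\big((\log\log n)^{O(1)}\big)\Big)
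\]
traces. The dependence on $s$ and $\eps$ is optimal, and when deletions are present a bound linear in $s$ cannot extend to all $s\le 2^n$. The result is new even for $s=1$, where the best previous bound was $\exp(\tilde O(\log^{1/5}n))$. Along the way we extend the recent quasipolynomial bounds for worst-case trace reconstruction to channels with insertions.
\end{abstract}

\section{Introduction}\label{sec:intro}

{\bf Background: Trace reconstruction in the worst case and on average.}
A \emph{trace} of a string $x\in\bits^n$ is obtained by inserting random bits at rate $q'$ and deleting bits at rate $q$. Trace reconstruction \cite{BKKM04} asks how many independent traces are needed to recover $x$. For worst-case $x$ and constant rates, \cite{DOS17,NP17} showed that $\exp(O(n^{1/3}))$ traces suffice. Chase \cite{Cha21} lowered this to $\exp(\tilde O(n^{1/5}))$ for deletions, and Rubinstein \cite{Rub23} extended that bound to insertions. In 2026, Burudgunte, Valiant and Wang \cite{BVW26} proved a quasipolynomial bound for the deletion-only channel. For the same channel, preprints of OpenAI give $\exp(\tilde O(\log^3n))$ traces \cite{Ope26a}, a quasipolynomial-time algorithm \cite{Ope26b}, and a lower bound of $n^{\Omega(\log\log n)}$ \cite{Ope26c}.

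Uniformly random strings are much easier. Following \cite{PZ17}, the bound $\exp(O(\log^{1/3}n))$ was proved for all constant rates in \cite{HPPZ20}. The best bound we know of is $\exp(\tilde O(\log^{1/5}n))$ \cite{Rub23}. It rests on a reduction to a variant of the worst-case problem in which each trace starts at a random position. The quasipolynomial bounds above are stated neither for this variant nor for channels with insertions.

\medskip\noindent
{\bf From one string to a population.}
In \emph{population recovery} there is an unknown distribution $\calD$ on $s$ unknown strings, and each sample is a trace of a fresh draw from $\calD$. For worst-case strings and deletions, $n^{\Omega(s)}$ traces are necessary when $s\le n^{0.49}$ \cite{BCFSS19}, and $\exp(\tilde O(n^{1/3})s^2)$ suffice for constant accuracy \cite{Nar21}. Ban, Chen, Servedio and Sinha \cite{BCSS19} introduced the average-case model, in which the strings are random but their weights are arbitrary. Their algorithm handles all but a $\dhard$ fraction of supports, fails with probability at most $\dfail$, and uses
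\begin{equation}\label{eq:old}
\frac{s}{\eps^2}\cdot\exp\Big(O\big(\log^{1/3}(ns/\dhard)\big)\Big)\cdot\log(s/\dfail)
\end{equation}
traces. It requires each of $s$, $1/\eps$, $1/\dhard$ and $1/\dfail$ to be at most $\exp(\Theta(n^{1/3}))$. These restrictions come from its clustering step, so a better single-string algorithm would not remove them.

\subsection{Our result: Every population size, and the optimal dependence on $s$ and $\eps$}

We remove all four restrictions and improve (\ref{eq:old}) in each of $n$, $s$ and $\eps$.

\begin{theorem}\label{thm:main}
Fix $q,q'\in[0,1)$. There are an absolute constant $C$, a constant $c=c(q,q')>0$ and an algorithm $A$ such that the following holds for all $n,s\ge1$ and all $\eps,\dhard,\dfail\in(0,1/2)$. For at least a $1-\dhard$ fraction of the lists $(x^1,\dots,x^s)$ of $n$-bit strings, and for every distribution $\calD$ supported on the list, $A$ outputs $\calD'$ with $\dtv(\calD,\calD')\le\eps$ with probability at least $1-\dfail$. It runs in time $\poly(n,s,1/\eps,1/\dhard,\log(1/\dfail))$ and uses $O(T\log(1/\dfail))$ traces, where
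\begin{enumerate}[label=\emph{(\alph*)}]
\item $\displaystyle T=\frac{s}{\eps^2}+\frac{s}{\eps}\cdot\exp\Big(\big(\log\log(n/\dhard)\big)^{C}\Big)$ \ if $s/(\eps\dhard)\le2^{cn}$;
\item $T=2^{O(n)}/\eps^2\le\poly(s,1/\eps,1/\dhard)$ \ otherwise.
\end{enumerate}
In particular, if $\dhard\ge2^{-cn/2}$ then $T\le\poly(s,1/\eps)\cdot\exp((\log\log(n/\dhard))^C)$ for every $s$ and $\eps$.
\end{theorem}

Our second theorem shows that both terms in (a) are needed, and so is a restriction on $s$. Let $\tr(n)$ be the least number of traces from which one uniformly random $n$-bit string can be recovered with probability at least $1/2$. Let $\pop(n,s,\eps)$ be the least number of traces with which the guarantee of Theorem~\ref{thm:main} can be met for $\dhard=\dfail=1/20$. Neither definition limits the running time.

\begin{theorem}\label{thm:tight}
Fix $q,q'\in[0,1)$ and $\gamma>0$. Let $n$ be sufficiently large, $s\ge2$ and $\eps\le1/100$.
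\begin{enumerate}[label=\emph{(\alph*)}]
\item If $s/\eps\le2^{cn}$, then
\[
\Omega\Big(\frac s{\eps^2}+\frac s\eps\cdot\tr(n)\Big)\le\pop(n,s,\eps)\le O\Big(\frac s{\eps^2}+\frac s\eps\cdot\tr\big(\lceil n^{1+\gamma}\rceil\big)\Big).
\]
\item If $s\le2^{n-5}$, then $\pop(n,s,\eps)=\Omega\big(s^2/(2-q)^n\big)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Discussion.}
Take $\dhard$ and $\dfail$ constant. In the range of Theorem~\ref{thm:main}(a), once $\eps\le\exp(-(\log\log n)^C)$ the algorithm uses $O(s/\eps^2)$ traces, which is the optimal bound for \emph{noiseless} samples. For larger $\eps$, Theorem~\ref{thm:tight}(a) says that the only additional cost is that of reconstructing a single string. Theorem~\ref{thm:tight}(b) shows that if $q>0$, then $s^{1+\Omega(1)}$ traces are needed when $s=2^{Rn}$ with $\log_2(2-q)<R<1$. For the deletion channel, the lower bound of \cite{Ope26c} implies $\tr(n)\ge(\log n)^{\Omega(\log\log\log n)}$ (see Section~\ref{sec:tight}). Thus the factor $\exp((\log\log n)^C)$ cannot be replaced by a power of $\log n$.

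We do not determine $\tr(n)$ or the best value of $c$, and when $\eps<2^{-cn}$ we obtain only a polynomial bound. Our exponent $C$ is large and unoptimized. In particular, for worst-case strings and deletions alone, our Corollary~\ref{cor:worst} is weaker than \cite{Ope26a,Ope26b}.

\subsection{Our techniques}

As in \cite{BCSS19}, we cluster the traces by source and then reconstruct each cluster. Three things change.

The first, and the main one, is the single-string algorithm. Following \cite{PZ17,HPPZ20,Rub23}, it finds one bit at a time after aligning the traces to the known prefix. This leaves a worst-case problem of polylogarithmic size, with insertions, a random starting point and a long unknown suffix. We solve that problem in quasipolynomial time (Lemma~\ref{lem:key}). The strategy is the multiscale induction of \cite{BVW26}: a product of local Fourier coefficients whose frequencies nearly cancel survives a large shift, and subharmonicity recovers finer information from such products. Two further devices appear in \cite{Ope26a,Ope26b}: indexing a statistic by the last position it reads, and chaining pairs of frequencies through products of at most four factors. Our contribution is to build all the statistics from recursive filters, so that each is an entry of a product of matrices. One matrix identity then undoes insertions and deletions together. The filters forget where the trace began, which handles the random start. Each step of the induction becomes a linear program.

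The second change is in clustering. The test of \cite{BCSS19} errs with probability $\exp(-\Theta(n^{1/3}))$. We run it on blocks of \emph{constant} length and search over all ways of matching the blocks, which gives error $2^{-\Omega(n)}$. Jeong and Pernice \cite{JP26} used a related block-alignment argument to compare a random string with one deletion trace. Beyond the reach of this test we can afford $2^{O(n)}$ samples, and the same matrix identity inverts the channel outright.

Finally, we do not ask that every string be reconstructed. Each cluster is decoded as reliably as its size permits, and we bound the total weight that is lost. This makes the bound exactly linear in $s$.

\section{Preliminaries}\label{sec:prelim}

Strings are over $\bits$, and random variables are usually in bold. Logarithms are natural, and $\log\log u$ means $\log\log\max\{u,16\}$. Put $p=1-q$, $p'=1-q'$ and $\alpha=p/p'$. Asymptotic notation and the degrees of polynomials may depend on $q,q'$.

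The channel $\calC=\calC_{q,q'}$ treats the letters of $x$ independently. Before each letter it inserts $g\ge0$ uniform bits with probability $p'(q')^g$. It then deletes each of these $g+1$ bits independently with probability $q$. The survivors form the \emph{output} of that letter, and the trace $\by\sim\calC(x)$ is the concatenation of the outputs. So a trace of $x$ can be turned into a trace of $x$ padded with known strings. Note also that a trace of a uniform string is uniform conditioned on its length.

We take $q,q'$ to be known rationals. Our numerical steps tolerate rounding to a number of bits polynomial in the stated running time, and we do not track rounding errors. Trace lengths have exponential tails, so we do not distinguish expected from worst-case time.

\begin{fact}[{\cite[Section~4]{BCSS19}}]\label{fact:test}
For large $m$, let $h=\lfloor\alpha m/2\rfloor$. There are a deterministic $O(m)$-time test $\Test_m$ on pairs of $h$-bit strings and a number $\beta_m=\exp(-\Omega(m^{1/3}))$ such that:
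\begin{enumerate}[label=\emph{(\roman*)}]
\item For two independent traces of one uniform $m$-bit string, with probability at least $1-\beta_m$ both have length at least $h$ and $\Test_m$ accepts their $h$-bit prefixes.
\item $\Test_m$ accepts two independent uniform $h$-bit strings with probability at most $\beta_m$.
\end{enumerate}
\end{fact}

This is the guarantee of their algorithm $A_{\mathrm{cluster}}$, together with two observations: that algorithm reads only the first $h$ symbols of each input, and a trace has fewer than $h$ symbols with probability $e^{-\Omega(m)}$.

The next lemma is a matrix form of the change of variables used in \cite{DOS17,NP17}. For square matrices $M(1),M(-1)$ and a string $y$, write $M[y]=M(y_{|y|})\cdots M(y_2)M(y_1)$.

\begin{lemma}\label{lem:transfer}
Let $\bar M=(M(1)+M(-1))/2$. Suppose that $P=p'I+q'\bar M$ is invertible, and put
\[
M^\sharp(b)=\big(M(b)P^{-1}-qI\big)/p\qquad(b\in\bits).
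\]
If $\sup_y\|M^\sharp[y]\|<\infty$, then $\E_{\by\sim\calC(x)}M^\sharp[\by]=M[x]$ for every string $x$.
\end{lemma}

\begin{proof}
By independence we may assume that $x$ is a single letter $b$. An inserted bit, which may be deleted, contributes a factor with mean $V=qI+\frac p2(M^\sharp(1)+M^\sharp(-1))=\bar MP^{-1}$. The powers of $V$ are bounded by hypothesis. Hence all the insertions together contribute $\sum_gp'(q'V)^g=p'(I-q'V)^{-1}=P$. The letter itself multiplies this on the left by a factor with mean $qI+pM^\sharp(b)=M(b)P^{-1}$.
\end{proof}

\section{Reconstructing one random string with arbitrarily small error}\label{sec:single}

This section treats the case $s=1$.

\begin{theorem}\label{thm:single}
Fix $q,q'\in[0,1)$. There are an absolute constant $C_1$ and a randomized algorithm that, given $n$ and $\tau\in(0,1/2)$, uses $O(\exp((\log\log(n/\tau))^{C_1}))$ traces and $\poly(n/\tau)$ time. For uniform $\bx\in\bits^n$ it outputs $\bx$ with probability at least $1-\tau$ over $\bx$, the traces and its own coins.
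\end{theorem}

The key technical lemma recovers the next bit of an \emph{arbitrary} string from traces that begin in roughly the right place. Its proof is in Appendix~\ref{sec:key}.

\begin{lemma}\label{lem:key}
There are an absolute constant $C_0$ and an algorithm with the following property for all $N\ge N_0(q,q')$. Let $x=x_{-N}\cdots x_{n'}$ be any string with $n'\ge N^2$, and let $\pi$ be a distribution on the integers in $[-N,-N+\sqrt N]$. The algorithm is given $N$, $n'$, $\delta$, $\pi$, the prefix $x_{-N}\cdots x_{-1}$, and $S=\lceil\exp((\log N)^{C_0})\log(2/\delta)\rceil$ independent samples from $\sum_i\pi(i)\,\calC(x_i\cdots x_{n'})$. It runs in time $S\cdot\poly(n')$ and outputs $x_0$ with probability at least $1-\delta$.
\end{lemma}

Taking $N=\max\{n,N_0\}$, letting $\pi$ be a point mass, and padding on both sides, we can find the bits of any string in order. This gives the following.

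\begin{corollary}\label{cor:worst}
For fixed $q,q'\in[0,1)$, every $x\in\bits^n$ can be reconstructed with probability $2/3$ using $\exp((\log n)^{O(1)})$ traces and time.
\end{corollary}

We now prove Theorem~\ref{thm:single}. A \emph{window} of a trace is a substring of $h$ consecutive symbols.

\medskip\noindent{\bf The algorithm.}
Let $\lambda=\lceil\log(n/\tau)\rceil+\lambda_0$ for a large integer constant $\lambda_0$. Put $m=\lambda^4$ and $N=m^2$, and let $S$ be as in Lemma~\ref{lem:key} with $\delta=\tau/(2n)$. Then $S\le e^\lambda$, and $S$ is within the claimed sample bound. Let $\bv$ be $\bx$ preceded by $N$ uniform bits that we choose and followed by $N^2$ ones. Obtain $S$ traces of $\bv$. For $d=1,\dots,n$, find $\bx_d=\bv_{N+d}$ from these same traces as follows. Call the known string $\bv_d\cdots\bv_{d+m-1}$ the \emph{block}.
\begin{enumerate}
\item \emph{Align} each trace. Simulate a fresh trace of the block, and call its first $h$ symbols the probe. Find the first window that $\Test_m$ accepts together with the probe, and keep only what follows it. If there is no probe or no such window, keep nothing.
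\item Estimate the distribution $\pi_d$ defined below by simulating Step~1 on the known prefix of $\bv$.
\item Apply Lemma~\ref{lem:key} to the aligned traces and this estimate, with position $N+d$ as the origin.
\end{enumerate}

\noindent{\bf Proof of correctness.}
It is enough to show that round $d$, run with the true prefix, fails with probability at most $\tau/n$. Say that an alignment \emph{succeeds} if the chosen window ends in the output of a letter $\bv_j$ of the block. In that case let $\bI=j+1$ if the last symbol of the window is $\bv_j$ itself, and let $\bI=j$ if it is an inserted bit. On failure let $\bI=d$. Let $\pi_d$ be the law of $\bI$ given $\bv$. It is supported on $[d,d+m]$ and depends only on $\bv_1\cdots\bv_{d+m-1}$.

The end of the first accepted window is a stopping time, and the number of insertions is memoryless. So given success and $\bI=i$, the rest of the trace has law $\calC(\bv_i\bv_{i+1}\cdots)$. An aligned trace is therefore within total variation distance $e_d(\bv)$ of $\sum_i\pi_d(i)\,\calC(\bv_i\bv_{i+1}\cdots)$, where $e_d(\bv)$ is the probability given $\bv$ that alignment fails.

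\begin{claim}
$\E[e_d(\bv)]\le(1+\alpha n)\beta_m$.
\end{claim}

\begin{proof}
By Fact~\ref{fact:test}(i), except with probability $\beta_m$ the probe exists, the output of the block has at least $h$ symbols, and its first window is accepted. Alignment then succeeds unless some window inside the output of $\bv_1\cdots\bv_{d-1}$ is accepted. There are at most $\alpha n$ such windows in expectation. Given the lengths, each is uniform and independent of the uniform probe, so Fact~\ref{fact:test}(ii) applies.
\end{proof}

Since $\beta_m=\exp(-\Omega(\lambda^{4/3}))$, the bound in the claim is at most $\tau/(4nS)$ when $\lambda_0$ is large. With $\poly(n/\tau)$ simulations, the expected total variation error in Step~2 is also at most $\tau/(4nS)$. Thus the $S$ aligned traces can be coupled with exact samples for Lemma~\ref{lem:key}, except with probability $\tau/(2n)$. That lemma fails with probability at most $\tau/(2n)$, and Theorem~\ref{thm:single} follows. \hfill$\blacksquare$

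\section{Clustering with exponentially small error}\label{sec:cluster}

\begin{theorem}\label{thm:cluster}
Fix $q,q'\in[0,1)$. There are a constant $c_1\in(0,1]$ and a deterministic $O(n^2)$-time algorithm $A_{\mathrm{match}}$ such that, for large $n$, each of the following holds with probability at least $1-2^{-c_1n}$.
\begin{enumerate}
\item On two independent traces of one uniform $n$-bit string, $A_{\mathrm{match}}$ outputs ``same.''
\item On traces of two independent uniform $n$-bit strings, $A_{\mathrm{match}}$ outputs ``different.''
\end{enumerate}
\end{theorem}

Let $K=2/p'$, and fix a constant $m$ so large that $\beta_m\le\frac1{10}(4eKm)^{-2}$. Such an $m$ exists because $\beta_m$ decays faster than any power of $m$. Put $k=\lceil\lfloor n/m\rfloor/2\rceil$, so that $k\ge n/(4m)$. The algorithm is in Figure~\ref{fig:match}.

\begin{figure}[ht]
\begin{framed}
\noindent{\bf Algorithm} $A_{\mathrm{match}}(n,y,y')$
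\begin{enumerate}[itemsep=0pt]
\item If $y$ or $y'$ is longer than $Kn$, return ``different.''
\item Return ``same'' if there are $k$ disjoint windows in $y$ and $k$ disjoint windows in $y'$, each family listed from left to right, such that $\Test_m$ accepts the $i$-th pair for every $i$. Otherwise return ``different.''
\end{enumerate}
\end{framed}
\caption{The clustering test.}\label{fig:match}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Step~2 takes time $O(n^2)$, by dynamic programming over pairs of prefixes.

In the first case, Step~1 rejects with probability $e^{-\Omega(n)}$, by the Chernoff bound for sums of geometric variables. Take $\lfloor n/m\rfloor$ disjoint blocks of $m$ letters in the source. By Fact~\ref{fact:test}(i), each block independently supplies an accepted pair of windows with probability at least $9/10$. So at least $k$ blocks do, except with probability $e^{-\Omega(n)}$.

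In the second case, condition on the two lengths, which we may assume are at most $Kn$. The traces are then independent and uniform. A fixed choice of windows is accepted with probability at most $\beta_m^k$, since the windows are disjoint. There are at most $\binom{\lfloor Kn\rfloor}{k}^2\le(4eKm)^{2k}$ choices. The error probability is therefore at most $10^{-k}$.
\end{proof}

\section{Assembling the algorithm: Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Learning an arbitrary distribution}

\begin{lemma}\label{lem:brute}
Every distribution $\calD$ on $\bits^n$ can be learned to total variation distance $\eps$, with probability $1-\delta$, using $2^{O(n)}\eps^{-2}\log(2/\delta)$ traces and time.
\end{lemma}

\begin{proof}
Fix $u\in\bits^n$. Let $M(b)$ have rows and columns $0,\dots,n$, diagonal entries $a=p'q/(1-qq')$, entry $\mathbf 1[b=u_j]$ in position $(j,j-1)$, and zeros elsewhere. For an $n$-bit string $x$, the $(n,0)$ entry of $M[x]$ is $\mathbf 1[x=u]$.

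The matrix $P$ of Lemma~\ref{lem:transfer} is bidiagonal, with diagonal $p'/(1-qq')$ and subdiagonal $q'/2$. Hence $M(b)P^{-1}$ has diagonal $q$, and $M^\sharp(b)$ is strictly lower triangular. Its entries at distance $j$ below the diagonal have modulus at most $B^j$, for a constant $B=B(q,q')\ge1$. An entry of $M^\sharp[y]$ is a sum over at most $2^n$ increasing paths, so it has modulus at most $(2B)^n$.

By Lemma~\ref{lem:transfer}, the $(n,0)$ entry of $M^\sharp[\by]$ is thus an unbiased estimator of $\calD(u)$, bounded by $(2B)^n$. Use Hoeffding's inequality to estimate every $\calD(u)$ within $\eps2^{-n-2}$. Then replace negative estimates by zero and normalize.
\end{proof}

\subsection{Decoding clusters according to their size}

Let $t_0\ge1$. For each $k$ with $2^k\ge t_0$, suppose that $\Dec_k$ is a single-string algorithm that uses at most $2^k$ traces. Let $e_k(x)$ be its error probability on $x$, and let $\bar e_k$ be the average of $e_k(x)$ over $\bits^n$. Figure~\ref{fig:pop} shows how we use these decoders.

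\begin{figure}[ht]
\begin{framed}
\noindent{\bf Algorithm} $A_0(n,s,\eps)$
\begin{enumerate}[itemsep=0pt]
\item Draw $T_0=\lceil900(s/\eps^2+st_0/\eps)\rceil$ traces.
\item Join two traces if $A_{\mathrm{match}}$ says ``same.'' The clusters are the connected components.
\item For a cluster of size $M$, let $k=\lfloor\log_2M\rfloor$. If $2^k\ge t_0$, run $\Dec_k$ on its first $2^k$ traces to get a string. Otherwise take the all-ones string. Add weight $M/T_0$ to that string.
\item Output the resulting distribution.
\end{enumerate}
\end{framed}
\caption{One run of the population recovery algorithm.}\label{fig:pop}
\end{figure}

\begin{proposition}\label{prop:reduce}
Suppose that $n$ is large and
\begin{equation}\label{eq:conditions}
\sum_{k:\,2^k\ge t_0}2^k\bar e_k\le\dhard/2\qquad\text{and}\qquad T_0^2s^2\le\dhard\,2^{c_1n}/20.
\end{equation}
Then for at least a $1-\dhard$ fraction of lists, and every $\calD$ on the list, the output of $A_0$ is within $\eps/3$ of $\calD$ with probability at least $4/5$.
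\end{proposition}

\begin{proof}
For a list $\calX=(x^1,\dots,x^s)$, consider independent traces of $x^i$ and $x^j$. Say that $A_{\mathrm{match}}$ errs if it does not output ``same'' exactly when $i=j$. Let $\eta(\calX)$ be the sum of its error probabilities over all $(i,j)$. By Theorem~\ref{thm:cluster}, (\ref{eq:conditions}) and Markov's inequality, a $1-\dhard$ fraction of lists satisfy both
\[
\eta(\calX)\le2s^22^{-c_1n}/\dhard\qquad\text{and}\qquad\sum_{i=1}^s\ \sum_{k:\,2^k\ge t_0}2^ke_k(x^i)\le s.
\]
Fix such a list and any $\calD$ on it. Except with probability $T_0^2\eta(\calX)\le1/10$, the output of $A_0$ agrees with that of an ideal run in which the traces are grouped by their true source.

In the ideal run, let $\bM_i$ be the number of traces of $x^i$. The empirical distribution, which gives $x^i$ weight $\bM_i/T_0$, is at expected distance at most $\frac12\sqrt{s/T_0}\le\eps/60$ from $\calD$. The output differs from it only on wrongly decoded clusters. Given $\bM_i$, the expected number of traces of $x^i$ that lie in such a cluster is at most $2t_0+2\sum_{2^k\ge t_0}2^ke_k(x^i)$. So the expected misplaced weight is at most $(2st_0+2s)/T_0\le\eps/60$. By Markov's inequality, the ideal output is within $\eps/3$ of $\calD$ with probability at least $9/10$.
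\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $c=c_1/10$ and $V=s/(\eps\dhard)$. If $V>2^{cn}$, use Lemma~\ref{lem:brute}. Since $2^n<V^{1/c}$, this gives (b). The same lemma gives (a) when $n$ is bounded by a constant. So assume that $V\le2^{cn}$ and $n$ is large.

Put $u=n/\dhard$, and let $\Dec_k$ be the algorithm of Theorem~\ref{thm:single} with $\tau=\dhard4^{-k-1}$. The first condition in (\ref{eq:conditions}) then holds. We must choose $t_0$ so that $\Dec_k$ needs at most $2^k$ traces whenever $2^k\ge t_0$. Here $n/\tau=4^{k+1}u$. If $2^k\le u$, this is at most $4u^3$, so $\Dec_k$ needs $O(\exp((\log\log u)^{C_1+1}))$ traces. If $2^k>u$, it is at most $4\cdot8^k$, so $\Dec_k$ needs at most $2^k$ traces once $k$ exceeds a constant. We may therefore take $t_0=O(\exp((\log\log u)^{C}))$ with $C=C_1+1$.

In particular $t_0=O(u)$, so $T_0=O(nV^2)$ and $T_0^2s^2/\dhard=O(n^2V^6)$. This gives the second condition in (\ref{eq:conditions}).

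Algorithm $A$ makes $O(\log(1/\dfail))$ independent runs of $A_0$. It returns an output that is within $2\eps/3$ of more than half of the outputs. With probability $1-\dfail$, more than half of the outputs are within $\eps/3$ of $\calD$. In that case a suitable output exists, and every suitable output is within $\eps$ of $\calD$. Each run spends time $O(n^2T_0^2)$ on clustering and $\poly(n,T_0,1/\dhard)$ on decoding. \hfill$\blacksquare$

\section{Optimality: Proof of Theorem~\ref{thm:tight}}\label{sec:tight}

Let $a(n,t)$ be the best probability of recovering a uniform $n$-bit string from $t$ traces. It is nondecreasing in $t$ and, by padding, nonincreasing in $n$. Moreover $a(kn,t)\le a(n,t)^k$: if the boundaries between $k$ blocks are revealed in every trace, the posterior becomes a product over the blocks. Hence for $n'\ge n$,
\begin{equation}\label{eq:product}
a\big(n,\tr(n')\big)\ge2^{-1/\lfloor n'/n\rfloor}\ge1-1/\lfloor n'/n\rfloor.
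\end{equation}

\noindent{\bf The upper bound in (a).}
Apply Proposition~\ref{prop:reduce} with $t_0=\tr(\lceil n^{1+\gamma}\rceil)$, which is at most $n$ by Theorem~\ref{thm:single}. For $t_0\le2^k\le n^{\gamma/2}$ use the optimal decoder, for which (\ref{eq:product}) gives $\bar e_k=O(n^{-\gamma})$. For $2^k>n^{\gamma/2}$ use Theorem~\ref{thm:single} with $\tau=4^{-k}$, which needs at most $2^k$ traces when $n$ is large. Then $\sum_k2^k\bar e_k=O(n^{-\gamma/2})$. Also $T_0^2s^2=O(n^2(s/\eps)^6)$, so (\ref{eq:conditions}) holds. Boost the success probability as before.

\medskip\noindent{\bf The lower bound in (a).}
Suppose that $T$ traces suffice. As $s\le2^{n/10}$, a random list has distinct entries with probability at least $0.99$. So the algorithm works for some list with distinct entries. Simulating the channel turns it into a learner for arbitrary distributions on $s$ points, which needs $\Omega(s/\eps^2)$ samples (see \cite{Can20}).

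For the second term, take a uniform list. Put $k=s-1$, give each of $\bx^1,\dots,\bx^k$ weight $w=100\eps/k$, and give the remaining weight to $\bx^s$. Let $\Lambda$ consist of the $k$ strings other than $\bx^s$ that are heaviest under $\calD'$. With probability at least $0.89$, the entries are distinct and $\|\calD-\calD'\|_1\le2\eps$. In that case, pair each $\bx^i\notin\Lambda$ $(i\le k)$ with a different member of $\Lambda$ that is not in the list. Each pair contributes at least $w$ to $\|\calD-\calD'\|_1$, so there are at most $k/50$ pairs. Hence the expected number of $i\le k$ with $\bx^i\in\Lambda$ is at least $0.87k$.

Now condition on $\bx^s$, the traces, their sources and the algorithm's coins. This determines $\Lambda$, and it leaves $\bx^1,\dots,\bx^k$ independent, with posteriors $\nu_1,\dots,\nu_k$. For $i\neq j$ we have $\E\langle\nu_i,\nu_j\rangle=\Pr[\bx^i=\bx^j]=2^{-n}$. Also $\E\|\nu_i\|_2^2\le\E\max_u\nu_i(u)=\E a(n,\bM)$, where $\bM\sim\mathrm{Bin}(T,w)$. By Cauchy--Schwarz,
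\[
(0.87k)^2\le\Big(\E\sum_{u\in\Lambda}\sum_i\nu_i(u)\Big)^2\le k\cdot\E\Big\|\sum_i\nu_i\Big\|_2^2\le k\big(k\E a(n,\bM)+k^22^{-n}\big).
\]
So $\E a(n,\bM)\ge0.74$, which forces $\Pr[\bM\ge\tr(n)]\ge0.48$. Thus $Tw\ge0.48\,\tr(n)$, as required.

\medskip\noindent{\bf Part (b).}
Let $\calD$ be uniform on a uniform list $\boldsymbol{\calX}$, and let $\Lambda=\{u:\calD'(u)\ge1/(2s)\}$, so that $|\Lambda|\le2s$. With probability at least $0.9$ the algorithm succeeds, and then at least half of the entries lie in $\Lambda$. For a list independent of $\Lambda$, this event has probability at most $2^s(2s/2^n)^{s/2}\le2^{-s}$. By data processing, the traces have mutual information at least $(0.9s-1)\log2=\Omega(s)$ with $\boldsymbol{\calX}$.

The traces are independent given the list, so this information is at most $T\cdot I(\boldsymbol{\calX};\by)$ for a single trace $\by$. Let $\nu$ be the law of a trace $\by$ of a uniform string $\bx$. Bounding relative entropy by $\chi^2$-divergence, and using the independence of the $s$ entries, we get
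\[
I(\boldsymbol{\calX};\by)\le\frac1s\sum_y\frac{\E_{\bx}\big[\Pr[y\mid\bx]^2\big]}{\nu(y)}=\frac{2^n}{s}\,\E\big[\Pr[\bx\mid\by]\big].
\]
The last expectation is the probability that a sample from the posterior equals $\bx$. Even if all the choices of the channel are revealed, each deleted letter must be guessed, so this probability is at most $(1-q/2)^n$. Hence $T\cdot(2-q)^n/s=\Omega(s)$. \hfill$\blacksquare$

\medskip
Finally we justify the lower bound on $\tr(n)$ quoted in the introduction, by an argument in the spirit of \cite{MPV14}. Let $m=\lfloor\frac12\log_2n\rfloor$. By (\ref{eq:product}), $\tr(n)$ traces recover a uniform $m$-bit string with error $O(m/n)$. They therefore recover \emph{every} $m$-bit string with error $O(2^mm/n)=o(1)$. For $q>0$ and $q'=0$, this requires $m^{\Omega(\log\log m)}$ traces by \cite{Ope26c}. None of our theorems depends on that result.

\appendix

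\section{Deferred proof of Lemma~\ref{lem:key}}\label{sec:key}

We define a hierarchy of sequences computed from $x$, called \emph{signals}. The bottom level is $x$ itself, and each level varies more slowly than the one below. We show that a top-level signal can be estimated from traces, and that estimates at one level yield estimates at the next level down.

Throughout, $N$ is large in terms of $q,q'$, and $\polylog N$ has an absolute exponent. Extend $x$ to $\mathbb Z$ by setting $x_j=0$ for $j<-N$ and $x_j=1$ for $j>n'$. Write $\nabla f(j)=f(j)-f(j-1)$. We will use the Leibniz rule
\begin{equation}\label{eq:leibniz}
\nabla^r(fg)(j)=\sum_{i=0}^r\binom ri\,\nabla^if(j)\,\nabla^{r-i}g(j-i).
\end{equation}

\subsection{Signals}

Let $L$ be the largest integer such that $N^{-(2/3)^{L+1}}\le(\log N)^{-8}$. For $0\le\ell\le L$ put
\[
\sigma_\ell=N^{-(2/3)^{L+1-\ell}},\qquad\mu_\ell=\sigma_\ell/10,\qquad r_\ell=\Gamma^\ell\lceil(\log N)^{13}\rceil,
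\]
where $\Gamma$ is a large absolute integer constant, fixed in Lemma~\ref{lem:descend}. Then
\[
\sigma_{\ell+1}=\sigma_\ell^{3/2},\qquad\sigma_L=N^{-2/3},\qquad(\log N)^{-12}\le\sigma_0\le(\log N)^{-8}.
\]
Since $(3/2)^L\le\log N$, we also have $4^L\le(\log N)^{3.5}$ and $r_L=\polylog N$.

For $\ell\ge1$, let $k_\ell$ be the $r_\ell$-fold convolution of the geometric distribution $t\mapsto\mu_\ell(1-\mu_\ell)^t$ on $t\ge0$. The first difference of that geometric distribution has $\ell_1$ norm $2\mu_\ell$, so
\begin{equation}\label{eq:kernel}
\|\nabla^ik_\ell\|_1\le(2\mu_\ell)^i\qquad(0\le i\le r_\ell).
\end{equation}
The mean of $k_\ell$ is at most $r_\ell/\mu_\ell$. By Markov's inequality, some $t_\ell\le2r_\ell/\mu_\ell$ has $k_\ell(t_\ell)\ge\mu_\ell/(6r_\ell)$. Put $J_0=0$ and $J_\ell=J_{\ell-1}+t_\ell$. Then
\begin{equation}\label{eq:times}
k_\ell(J_\ell-J_{\ell-1})\ge1/N\qquad\text{and}\qquad J_\ell\le21r_\ell/\sigma_\ell\le N.
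\end{equation}
Define the filter of frequency $\theta$ by
\[
(K_{\ell,\theta}f)(j)=\sum_{t\ge0}k_\ell(t)e^{\ii\theta t}f(j-t).
\]

The only \emph{level-$0$ signal} is $x$. For $\ell\ge1$, a \emph{level-$\ell$ signal} is a pointwise product of at most four factors of the form $K_{\ell,\theta}f$ or $\overline{K_{\ell,\theta}f}$. Here $f$ is a level-$(\ell-1)$ signal, and each factor has its own frequency $\theta\in[0,3\sigma_{\ell-1}]$. We require that the \emph{net frequency}, which is the sum of the $\theta$'s with conjugated factors counted negatively, have absolute value at most $\mu_\ell$.

Every signal $g$ is bounded by $1$, and $g(j)$ depends only on the letters $x_i$ with $i\le j$. In particular, the algorithm can compute $g(j)$ for $j<0$. A signal of level $\ell\ge1$ also satisfies
\begin{equation}\label{eq:smooth}
\|\nabla^ig\|_\infty\le\sigma_\ell^{\,i}\qquad(0\le i\le r_\ell).
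\end{equation}
Indeed, $(K_{\ell,\theta}f)(j)$ equals $e^{\ii\theta j}$ times the convolution of $k_\ell$ with a sequence bounded by $1$. So $g(j)$ is a product of at most four such convolutions and one exponential, whose frequency is the net frequency. By (\ref{eq:leibniz}) and (\ref{eq:kernel}), $\|\nabla^ig\|_\infty\le(4\cdot2\mu_\ell+\mu_\ell)^i$.

\subsection{Estimating the top level}

\begin{lemma}\label{lem:top}
For any level-$L$ signal $g$, the value $g(J_L)$ can be estimated within $e^{-r_L}$, with probability $1-\delta'$, from $\exp(\polylog N)\log(2/\delta')$ samples. The time per sample is $\exp(\polylog N)\,\poly(n')$.
\end{lemma}

\begin{proof}
We use the $\ell_\infty$ norm for column vectors, the $\ell_1$ norm for row vectors, and the maximum absolute row sum for matrices. Put $\rho=N^{-2}$.

\medskip\noindent\emph{Step 1: Signals are matrix products.}
We claim that for each level-$\ell$ signal $g$ we can compute matrices $M(\pm1)$ and row vectors $u(\pm1)$, with coordinates indexed from $0$, such that
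\[
g(j)=u(x_j)\,M(x_{j-1})\cdots M(x_{-N})\,e_0\qquad(j\ge-N)
\]
and the following hold.
\begin{enumerate}[label=(\roman*)]
\item $M(b)=Z+E(b)$, where $Z$ is diagonal, $Z_{00}=1$, row $0$ of $E(b)$ is zero, and $\|E(b)\|\le5^\ell\rho$.
\item Every other diagonal entry of $Z$ is a product of between $1$ and $4^\ell$ numbers of the form $(1-\mu_i)e^{\ii\theta}$, with $1\le i\le\ell$ and $|\theta|\le3\sigma_{i-1}$.
\item The dimension and $\|u(b)\|$ are at most $B=\exp(\polylog N)$.
\end{enumerate}
At level $0$ take $M(b)=1$ and $u(b)=b$. The filter $K_{\ell,\theta}$ is the $r_\ell$-fold iterate of the map $f\mapsto f'$ given by
\[
f'(j)=\zeta f'(j-1)+\mu_\ell f(j),\qquad\zeta=(1-\mu_\ell)e^{\ii\theta}.
\]
Suppose that $f$ is represented by $(M,u)$, and let $U=\max\{1,\|u(1)\|,\|u(-1)\|\}$. Add a coordinate that stores $\rho f'/(\mu_\ell U)$. Its row in $M(b)$ is $((\rho/U)u(b),\,\zeta)$, and the rest of its column is zero. The output row for $f'$ is $(\mu_\ell u(b),\,\zeta\mu_\ell U/\rho)$, which has norm at most $2U/\rho$.

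Conjugate signals are represented by conjugate matrices, and pointwise products by tensor products. A tensor product of at most four factors raises a bound $\eta\le5^L\rho$ on $\|E(b)\|$ to at most $(1+\eta)^4-1\le5\eta$. This proves (i) and (ii). The logarithms of the dimension and of $U$ are $O(4^Lr_L\log N)$, which gives (iii).

\medskip\noindent\emph{Step 2: The starting point is forgotten.}
From now on $g$ has level $L$. Let
\[
g^{(i)}(j)=u(x_j)M(x_{j-1})\cdots M(x_i)e_0\qquad(j\ge i).
\]
Row $0$ of $M(b)$ is $e_0^{\mathsf T}$, and every other row has norm at most $1-\mu_L+5^L\rho\le1-\mu_L/2$. So $\|M(b)\|\le1$, and $M(b)$ maps the subspace of vectors with $0$-th coordinate zero into itself, contracting it by the factor $1-\mu_L/2$. For $i$ in the support of $\pi$ and $j\ge0$ we have $j-i\ge N/2$, and hence
\begin{equation}\label{eq:forget}
|g^{(i)}(j)-g(j)|\le B(1-\mu_L/2)^{N/2}\le B\exp(-N^{1/3}/40).
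\end{equation}

\noindent\emph{Step 3: Undoing the channel.}
Let $z=e^{-1/N-\ii\theta}$ with $|\theta|\le10\sigma_L$. We apply Lemma~\ref{lem:transfer} to
\[
\widehat M(b)=\begin{pmatrix}zM(b)&0\\u(b)&1\end{pmatrix},\qquad\text{for which}\qquad
\widehat M^\sharp(b)=\begin{pmatrix}W(b)&0\\v(b)&1\end{pmatrix}.
\]
Here $W(b)=(zM(b)P^{-1}-qI)/p$ and $v(b)=(u(b)-q'\bar u)P^{-1}/p$, where $P=p'I+q'z\bar M$ and bars denote averages over $b$.

By (ii), each diagonal entry of $zZ$ is $e^{-w}$, where $\re w\ge1/N$ and $w$ is a sum of at most $4^L+1$ terms $w_a$. Each term satisfies $|w_a|^2=O(\sigma_0^{1/2})\re w_a$, because $\sigma_{i-1}^2=10\sigma_{i-1}^{1/2}\mu_i$ and $\sigma_L^2=\sigma_L^{1/2}/N$. By Cauchy--Schwarz,
\[
|w|^2=O(4^L\sigma_0^{1/2})\re w=o(1)\cdot\re w .
\]
In particular $w=o(1)$, so $P=I+o(1)$ is invertible. Moreover
\[
\left|\frac1p\Big(\frac{e^{-w}}{p'+q'e^{-w}}-q\Big)\right|=\Big|1-\frac{p'}pw+O(|w|^2)\Big|\le1-\Omega(1/N).
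\]
By (i), $W(b)$ is within $O(5^L\rho)=o(1/N)$ of the diagonal matrix with these entries. Hence $\|W(b)\|\le1-\Omega(1/N)$. Also $\|v(b)\|=O(B)$. Summing a geometric series shows that $\|\widehat M^\sharp[y]\|=O(BN)$ for every $y$, so Lemma~\ref{lem:transfer} applies.

Let $Y_\theta(y)$ be the last coordinate of $\widehat M^\sharp[y]e_0$. It is bounded by $O(BN)$, and for a sample $\by$,
\[
\E Y_\theta(\by)=\sum_i\pi(i)\sum_{j=i}^{n'}z^{j-i}g^{(i)}(j).
\]
The terms with $j<0$ can be computed from the known prefix, and their sum is $O(BN)$. By (\ref{eq:forget}) and $n'\ge N^2$, the other terms sum to $\hat\pi(z)\sum_{j\ge0}g(j)z^j$ up to an error $\exp(-N^{1/4})$, where $\hat\pi(z)=\sum_i\pi(i)z^{-i}$. Since $0\le i+N\le\sqrt N$, we have $z^{-i}=(1+o(1))z^N$, and so $|\hat\pi(z)|\ge1/3$. We thus have an estimator of $\sum_{j\ge0}g(j)z^j$ with magnitude $O(BN)$ and bias at most $3\exp(-N^{1/4})$.

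\medskip\noindent\emph{Step 4: Fourier inversion.}
Let $g^\circ$ be the same signal computed from the known string obtained by setting $x_j=1$ for all $j\ge0$. Then $g-g^\circ$ vanishes on $j<0$. With $D(z)=\sum_{j\ge0}(g-g^\circ)(j)z^j$ and $z=e^{-1/N-\ii\theta}$,
\[
g(J_L)=g^\circ(J_L)+\frac1{2\pi}\int_{-\pi}^{\pi}D(z)z^{-J_L}\,d\theta,
\]
and $|z^{-J_L}|\le e$ by (\ref{eq:times}). By (\ref{eq:smooth}), $|(1-z)^{r_L}D(z)|\le4N\sigma_L^{r_L}$. For $|\theta|\ge10\sigma_L$ we have $|1-z|\ge6\sigma_L$. These frequencies therefore contribute at most $4eN6^{-r_L}\le e^{-r_L}/4$.

To estimate the rest of the integral, draw a uniform $\theta\in[-10\sigma_L,10\sigma_L]$ for each sample, apply Step~3, and subtract the computable contribution of $g^\circ$. The bias is far below $e^{-r_L}/4$. By Hoeffding's inequality, $O(B^2N^2e^{2r_L}\log(2/\delta'))$ samples suffice.
\end{proof}

\subsection{Descending one level}

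We need one analytic estimate.

\begin{lemma}\label{lem:analytic}
Let $0<\sigma\le1/2$. Let $a$ be a finitely supported sequence that vanishes on $j<0$ and has $\|a\|_1\le1$, and put $A(z)=\sum_ja(j)z^j$. Suppose that $|A(e^{-\ii\theta})|\le\xi\le1$ for all $\theta$ in a set $\Theta\subseteq[0,4\sigma]$ of measure $\sigma$. Then:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $|a(0)|\le\xi^{\sigma/2\pi}$.
\item If $\|\nabla^ra\|_1\le(2\sigma)^r$, then $|a(j)|\le\max\{e^{-3r},\,e^{21r}\xi^{c_0}\}$ for all $j\le21r/\sigma$, where $c_0\in(0,1)$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\log|A|$ is subharmonic and nonpositive on the unit disc. So $|A(z)|\le\xi^{\omega(z)}$ for $|z|<1$, where
\[
\omega(z)=\frac1{2\pi}\int_\Theta\frac{1-|z|^2}{|e^{-\ii\theta}-z|^2}\,d\theta .
\]
Taking $z=0$ gives (i). For (ii), let $|z|=e^{-\sigma}$ and $\Upsilon=2e^{24}$. If $|1-z|\le\Upsilon\sigma$, then $1-|z|^2\ge\sigma$ and $|e^{-\ii\theta}-z|\le(\Upsilon+4)\sigma$ on $\Theta$. Hence $\omega(z)\ge c_0:=1/(2\pi(\Upsilon+4)^2)$. Otherwise use $(1-z)^rA(z)=\sum_j\nabla^ra(j)z^j$, which gives $|A(z)|\le(2/\Upsilon)^r=e^{-24r}$. Cauchy's estimate on the circle $|z|=e^{-\sigma}$ now gives $|a(j)|\le e^{\sigma j}\max\{e^{-24r},\xi^{c_0}\}$.
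\end{proof}

\begin{lemma}\label{lem:descend}
Let $0\le\ell<L$, and let $f$ be a level-$\ell$ signal. There is a deterministic procedure, running in time $\exp(O(r_{\ell+1}))$, that adaptively requests values $g(J_{\ell+1})$ of level-$(\ell+1)$ signals. If every answer has error at most $e^{-r_{\ell+1}}$, it returns $f(J_\ell)$ with error at most $e^{-r_\ell}$ when $\ell\ge1$, and with error less than $1$ when $\ell=0$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_\ell$, $r=r_\ell$, $\mu=\mu_{\ell+1}$, $k=k_{\ell+1}$ and $J=J_{\ell+1}$. Put
\[
\kappa=e^{-r_{\ell+1}/10},\qquad H=\lceil\kappa^{-2}\rceil,\qquad\gamma=\sigma/H.
\]
The answers have error at most $\kappa^{10}$. Since $\kappa\le1/N$, we have $\gamma\le\mu$ and $\gamma J\le\kappa$. For $0\le t\le3H$ let $F_t=(K_{\ell+1,t\gamma}f)(J)$, so that $|F_t|\le1$.

\medskip\noindent\emph{Step 1: Finding $H$ of the numbers $F_t$ within $2\kappa$.}
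Request $|F_t|^2$ for every $t$; these products have net frequency $0$. Call $t$ \emph{heavy} if the real part of the answer is at least $2\kappa^2$, and \emph{light} otherwise. Heavy indices have $|F_t|\ge\kappa$, and light indices have $|F_t|\le2\kappa$. If at least $H$ indices are light, take $\widetilde F_t=0$ for $H$ of them.

Suppose instead that fewer than $H$ are light. For each $0\le t<H$, fewer than $2H$ of the pairs $(b,b+t)$ with $0\le b\le2H$ contain a light index. Choose a pair $(b_t,b_t+t)$ of heavy indices and put
\[
\Pi_t=F_{b_t+t}\overline{F_{b_t}},\qquad\text{so that}\qquad|\Pi_t|\ge\kappa^2 .
\]
The products $\Pi_0$, $\Pi_t\overline{\Pi_{t-1}}$ and $F_t\overline{\Pi_t}$ have at most four factors, and their net frequencies are $0$, $\gamma$ and $0$. We may therefore request them. The first two kinds are returned with relative error at most $\kappa^6$. Successive division then gives every $\Pi_t$ with relative error $O(H\kappa^6)=O(\kappa^4)$. Dividing the answer for $F_t\overline{\Pi_t}$ by the estimate of $\overline{\Pi_t}$ gives $\widetilde F_t$ within $O(\kappa^4)\le2\kappa$ of $F_t$.

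In both cases we have a set $\mathcal T$ of $H$ indices with $|\widetilde F_t-F_t|\le2\kappa$ for all $t\in\mathcal T$.

\medskip\noindent\emph{Step 2: A linear program.}
We look for a sequence $\tilde f$ on $j\le J$ that equals the known sequence $f$ on $j<0$ and satisfies
\[
|(K_{\ell+1,t\gamma}\tilde f)(J)-\widetilde F_t|\le2\kappa\quad(t\in\mathcal T),\qquad
|\nabla^i\tilde f(j)|\le\sigma^i\quad(0\le j\le J,\ 0\le i\le r).
\]
When $\ell=0$ we impose the second family only for $i=0$. By (\ref{eq:smooth}), the true $f$ satisfies all these constraints. Imposing each bound on the real and imaginary parts separately gives a feasible linear program of size $\exp(O(r_{\ell+1}))$. Any solution satisfies the displayed constraints with their right sides doubled. We find a solution and return $\tilde f(J_\ell)$.

\medskip\noindent\emph{Step 3: Every solution is accurate.}
Let $\Delta=f-\tilde f$, and let $a(j)=k(J-j)\Delta(j)/3$ for $j\le J$ and $a(j)=0$ for $j>J$. Then $a$ is supported on $[0,J]$ and $\|a\|_1\le1$. For $t\in\mathcal T$,
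\[
|A(e^{-\ii t\gamma})|=\tfrac13\,|(K_{\ell+1,t\gamma}\Delta)(J)|\le2\kappa .
\]
The derivative of $A(e^{-\ii\theta})$ in $\theta$ has modulus at most $J$. Hence $|A(e^{-\ii\theta})|\le3\kappa$ on $\Theta=\bigcup_{t\in\mathcal T}[t\gamma,(t+1)\gamma]$, which is a subset of $[0,4\sigma]$ of measure $\sigma$. We apply Lemma~\ref{lem:analytic} with $\xi=e^{-\Gamma r/20}\ge3\kappa$, and we fix $\Gamma=\lceil480/c_0\rceil$. By (\ref{eq:times}), $|\Delta(J_\ell)|\le3N|a(J_\ell)|$.

If $\ell=0$, then $r\sigma\ge\log N$, and part (i) gives $|a(0)|\le N^{-\Gamma/(40\pi)}\le N^{-2}$. So $|\Delta(0)|<1$.

If $\ell\ge1$, apply (\ref{eq:leibniz}) to the product of $j\mapsto k(J-j)$ and $\Delta$. The $i$-th difference of the first factor vanishes for $j>J+i$, so only values of $\Delta$ at positions up to $J$ are involved. There $|\nabla^i\Delta|\le3\sigma^i$ for $i\le r$. Together with (\ref{eq:kernel}), this gives $\|\nabla^ra\|_1\le(2\mu+\sigma)^r\le(2\sigma)^r$. Since $J_\ell\le21r/\sigma$ and $\xi^{c_0}\le e^{-24r}$, part (ii) gives $|a(J_\ell)|\le e^{-3r}$. Hence $|\Delta(J_\ell)|\le3Ne^{-3r}\le e^{-r}$.
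\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Apply Lemma~\ref{lem:descend} to the level-$0$ signal $x$, and answer its requests recursively. The recursion makes at most $\prod_{\ell=1}^L\exp(O(r_\ell))=\exp(\polylog N)$ requests at level $L$. Answer each of these by Lemma~\ref{lem:top}, using fresh samples and taking $\delta'$ to be $\delta$ divided by this bound. With probability at least $1-\delta$ all these answers are accurate. We then obtain $x_0\in\bits$ with error less than $1$, which determines it. The total number of samples is $\exp(\polylog N)\log(2/\delta)$, and the running time is larger by a factor of at most $\exp(\polylog N)\,\poly(n')$. The lemma follows for a large enough absolute constant $C_0$.
\end{proof}

\end{document}
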